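\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}

\newcommand{\proof}{\noindent{\em Proof: }}
\def\wbull{\hfill\vrule height .9ex width .8ex depth -.1ex}

\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\dist}{dist}
\def\St{{\mathsf{Star}}}
\def\Li{{\mathsf{Line}}}
\def\I{\mathrel{\mathrm{I}}}
\def\cL{\mathcal{L}}

\begin{document}

\title{Rigidity of Cameron-Liebler line classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that two Cameron-Liebler line classes in $\PG(3,q)$ that differ in fewer than
$(1-o(1))q^3$ lines differ only by at most two stars and two planes, and that this bound is
best possible for odd $q$. If the parameter $x$ of one class is such that $x/q^2$ stays away
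from $\frac12$, the same conclusion holds as long as the classes differ in less than a fixed
proportion of all lines.
\end{abstract}

\section{Introduction}\label{intro}
Throughout, $q$ is a prime power and $\PG(3,q)$ is the projective space of dimension $3$ over
$\mathbb{F}_q$. A {\it spread} is a partition of its points into lines. For a point $P$ and a
plane $\pi$, we write $\St(P)$ for the set of lines through $P$ and $\Li(\pi)$ for the set of
lines of $\pi$.

A set $\cL$ of lines is a {\it Cameron-Liebler line class} with parameter $x$ if it shares exactly
$x$ lines with each spread. It then has $x(q^2+q+1)$ lines, which is the proportion $x/(q^2+1)$
of all lines, and its complement is a line class with parameter $q^2+1-x$. The sets $\St(P)$ and
$\Li(\pi)$ have parameter $1$. The line classes with $x\le 2$ and their complements are called trivial.

These objects go back to Cameron and Liebler \cite{CameronLiebler}, who expected all of them to be
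trivial. Drudge \cite{Drudge} disproved this, and Bruen and Drudge \cite{BruenDrudge} gave examples
with $x=\frac{q^2+1}{2}$ for every odd $q$. Further examples appear in
\cite{GovaertsPenttila,Rodgers}, and there are infinite families with $x=\frac{q^2-1}{2}$
\cite{DDMR,FMX} and with $x=\frac{(q+1)^2}{3}$ \cite{FMRXZ}. In the other direction, the parameter
obeys a modular equality \cite{GavrilyukMetsch}, and Metsch \cite{Metsch} showed that $x>2$ implies
$x\ge q\sqrt[3]{q/2}-\frac{2}{3}q$. The subject is surveyed in \cite{Survey}. The structure theorems
of \cite{Ihringer,FilmusIhringer} concern a fixed field and large dimension, and do not apply to
$\PG(3,q)$.

Several known line classes were obtained by modifying a small part of an older one. Gavrilyuk, Matkin
and Penttila \cite{GMP} introduced {\it switching}, which exchanges the $q^2$ lines of
$\St(P)\setminus\Li(\pi)$ for the $q^2$ lines of $\Li(\pi)\setminus\St(P)$, where $P\in\pi$; the
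resulting family was also found in \cite{CP1}. They showed that a non-trivial line class can be
switched only if $x=\frac{q^2+1}{2}$. Cossidente and Pavese \cite{CP2,CP3} then found larger
modifications, again with $x=\frac{q^2+1}{2}$. One would like to know which other modifications exist,
and why they keep occurring at this parameter.

We call a pair $(\cL,\cL')$ of distinct Cameron-Liebler line classes a {\it derivation}, and the
number $n$ of lines in their symmetric difference its {\it size}. Identifying sets with their
characteristic functions, we call the derivation {\it elementary} if
\[
\cL'-\cL=a\,\St(P)-a'\,\St(P')+b\,\Li(\pi)-b'\,\Li(\pi'),\qquad a,a',b,b'\in\{0,1\},
\]
for some points $P,P'$ and planes $\pi,\pi'$. Adding or removing a star or a plane is elementary, and
so is switching. An elementary derivation has size at most $4(q^2+q+1)$ and changes the parameter by
at most $2$. Metsch's theorem bounds the size of a non-elementary derivation when $\cL$ is empty; we
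know of no earlier result of this kind for arbitrary $\cL$.

In this paper we first attach weights to the points and planes, and collect the identities they
satisfy (Section~\ref{sec-weights}). We then show that every non-elementary derivation of a line
class $\cL$ with parameter $x$ has size
\[
n\ge(1-o(1))\,q^3\qquad\text{and}\qquad n\ge c\Bigl(1-\frac{2x}{q^2+1}\Bigr)^{4}q^4,
\]
where $c>0$ is an absolute constant (see Theorems~\ref{theo-small} and~\ref{theo-main}). By the first
bound, there is no derivation at all with size between about $4q^2$ and about $q^3$. By the second,
every non-elementary derivation that changes a vanishing proportion of the lines requires
$x=(\frac12+o(1))q^2$; all other line classes are isolated, up to stars and planes. Finally, we show
that the first bound is sharp for odd $q$, and that the exception at $x=\frac{q^2+1}{2}$ is genuine
(see Proposition~\ref{prop-sharp}).

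\section{Weights of Cameron-Liebler line classes}\label{sec-weights}
Put
\[
\theta=q^2+q+1,\qquad N=(q^2+1)\theta,\qquad \kappa=\frac{\theta}{q^2+q},
\]
so that $N$ is the number of lines and $1<\kappa\le\frac76$. An {\it element} is a point or a plane.
For an element $X$, let $\Lambda(X)$ be $\St(X)$ or $\Li(X)$ accordingly, and write $X\I\ell$ if
$\ell\in\Lambda(X)$. Functions carry the standard inner product. For distinct elements $X,Y$, the
number $\langle\Lambda(X),\Lambda(Y)\rangle$ is $1$ if they have the same type, $q+1$ if they are an
incident point and plane, and $0$ otherwise.

A real function on the lines has {\it degree one} if it is a linear combination of the functions
$\St(P)$. A set of lines is a Cameron-Liebler line class if and only if it has degree one
\cite{CameronLiebler,Penttila}. It follows that the functions $\Li(\pi)$ span the same space. Hence
each statement below has a dual, in which points and planes are interchanged.

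Let $g$ have degree one. Denote by $\mu_g$ its average over all lines, and by $\bar g(X)$ its average
over $\Lambda(X)$. The {\it weight} of an element $X$ is
\[
w_g(X)=\kappa\,(\bar g(X)-\mu_g)=\frac{1}{q^2+q}\sum_{\ell\in\Lambda(X)}(g(\ell)-\mu_g).
\]
We also put $M_g(P)=\sum_{\pi\ni P}w_g(\pi)^2$, $M_g(\pi)=\sum_{P\in\pi}w_g(P)^2$, and
$S_g=\sum_P w_g(P)^2$.

\begin{lemma}\label{lemma-basic}
Let $g$ have degree one, and write $\mu,w,M,S$ for $\mu_g,w_g,M_g,S_g$.
\renewcommand{\labelenumi}{\rm (\alph{enumi})}
\begin{enumerate}
\item $\sum_P w(P)=0$, $\;\sum_{P\in\ell}w(P)=g(\ell)-\mu$, and $\sum_{P\in\pi}w(P)=q\,w(\pi)$.
\item $(q^2+q)S=\sum_\ell(g(\ell)-\mu)^2$. In particular, $S=\sum_\pi w(\pi)^2$.
\item $\sum_{\ell\ni P}(g(\ell)-\mu)^2=q^2w(P)^2+qM(P)$.
\item If $g$ is integer-valued, then $M(X)\ge\frac q2\dist(\bar g(X),\mathbb{Z})$ for every
element $X$, and
\[
|\mu|\le\|g\|^2/N,\qquad S\le\|g\|^2/q^2.
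\]
\end{enumerate}
\end{lemma}
\proof (a) Write $g-\mu=\sum_Pv(P)\St(P)$. Summing over all lines gives $\sum_Pv(P)=0$. Summing over
$\St(P)$ then gives $(q^2+q)v(P)$, so $v=w$. Summing over $\Li(\pi)$ gives
$(q^2+q)w(\pi)=(q+1)\sum_{P\in\pi}w(P)$.

(b) Take the inner product of $g-\mu=\sum_Pw(P)\St(P)$ with $g-\mu$.

(c) For $P\in\pi$, the sum of $g-\mu$ over $\St(P)\cap\Li(\pi)$ is
$qw(P)+\sum_{Q\in\pi}w(Q)=q(w(P)+w(\pi))$. A line through $P$ lies in $q+1$ planes, and two such lines
lie in exactly one. Therefore
\[
q^2\sum_{\pi\ni P}(w(P)+w(\pi))^2=q\sum_{\ell\ni P}(g(\ell)-\mu)^2+(q^2+q)^2w(P)^2.
\]
By the dual of (a), the left-hand side is $q^2\bigl((\theta+2q)w(P)^2+M(P)\bigr)$. Since
$\theta+2q-(q+1)^2=q$, the claim follows.

(d) Let $V$ be the variance of $g$ on $\St(P)$. The left-hand side of (c) equals
$\theta V+\theta(\bar g(P)-\mu)^2$, and $q^2w(P)^2\le\theta(\bar g(P)-\mu)^2$. Thus
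$qM(P)\ge\theta V$. An integer-valued variable whose mean is at distance $\delta$ from $\mathbb{Z}$
has variance at least $\delta(1-\delta)\ge\delta/2$. This proves the first inequality. The other two
follow from $|g|\le g^2$ and from (b). \wbull
\medskip

Now let $f$ be the characteristic function of a Cameron-Liebler line class with parameter $x$. Put
$\mu=\mu_f=x/(q^2+1)$, $\beta=1-2\mu$ and $w=w_f$. Since $(f-\mu)^2=\mu(1-\mu)+\beta(f-\mu)$,
Lemma~\ref{lemma-basic}~(c) becomes
\begin{equation}\label{eq-star}
\theta\mu(1-\mu)+(q^2+q)\beta\,w(P)=q^2w(P)^2+q\sum_{\pi\ni P}w(\pi)^2.
\end{equation}
The next lemma is the sum-of-squares identity for the pattern of a line, due to Gavrilyuk and
Mogilnykh \cite{GavrilyukMogilnykh} (see also \cite[Proposition 2.2]{GMP}), in the form that we need.

\begin{lemma}\label{lemma-pattern}
For every line $\ell$, one has $\displaystyle\sum_{X\I\ell}w(X)^2\le|f(\ell)-\mu|+\frac2q$.
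\end{lemma}
\proof Sum (\ref{eq-star}) over the points of $\ell$. A plane contains either one point of $\ell$ or
all of them, so
\[
(q+1)\theta\mu(1-\mu)+(q^2+q)\beta\,(f(\ell)-\mu)=q^2\sum_{X\I\ell}w(X)^2+qS_f.
\]
Substituting $S_f=\mu(1-\mu)N/(q^2+q)$, we get
\[
\sum_{X\I\ell}w(X)^2=2\kappa\mu(1-\mu)+\Bigl(1+\frac1q\Bigr)\beta\,(f(\ell)-\mu).
\]
Finally, $2\mu(1-\mu)+\beta(f(\ell)-\mu)=|f(\ell)-\mu|$, and the remaining terms add up to at most
$\frac{1}{2(q^2+q)}+\frac1q$. \wbull
\medskip

We fix the following notation for a derivation $(\cL,\cL')$ of size $n$. The symbols $f,\mu,\beta,w$
refer to $\cL$, and $f',\mu',\beta',w'$ refer to $\cL'$. Further,
\[
\Delta=f'-f,\quad \nu=\mu'-\mu,\quad d=w'-w,\quad s=w'+w,\quad M=M_\Delta,\quad S=S_\Delta.
\]
Thus $\Delta$ takes values in $\{0,\pm1\}$ and has mean $\nu$ and weights $d$. Also $\|\Delta\|^2=n$,
$|\nu|\le n/N$ and $S\le n/q^2$.

\begin{lemma}\label{lemma-overlap}
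For every line $\ell$, both $\sum_{X\I\ell}d(X)^2$ and $\sum_{X\I\ell}s(X)^2$ are at most $8$. If
$X_1,\dots,X_t$ are distinct elements of the same type, then
\[
S\ge M(X_1)+\dots+M(X_t)-4t(t-1).
\]
\end{lemma}
\proof The first assertion follows from $(w'\pm w)^2\le2w^2+2w'^2$ and Lemma~\ref{lemma-pattern}. For
the second, suppose that the $X_i$ are points, and let $k_\pi$ be the number of them in the plane
$\pi$. As $k-\binom k2\le1$ for every integer $k\ge0$, we have
\[
S\ge\sum_\pi d(\pi)^2\Bigl(k_\pi-\binom{k_\pi}{2}\Bigr)
=\sum_iM(X_i)-\sum_{i<j}\;\sum_{\pi\supset X_iX_j}d(\pi)^2,
\]
and each inner sum is at most $8$. \wbull

\section{Small derivations}\label{sec-small}
We begin by showing that a non-zero integer-valued function of degree one with small weights has
squared norm at least about $q^3$.

\begin{lemma}\label{lemma-gap}
Let $q\ge5$, and let $g$ be an integer-valued function of degree one with $0<m\le q^3$, where
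$m=\|g\|^2$. For $\delta>0$, let $T$ be the sum of $|w_g(X)|^3+w_g(X)^4$ over the elements $X$ with
$|w_g(X)|>\delta$. Then
\[
\frac{m}{q^3}\ge1-\frac5q-4\delta-2\,\frac{q^2T}{m}-2\Bigl(\frac{q^2T}{m}\Bigr)^{1/2}.
\]
\end{lemma}
\proof Let $\varphi(z)=z^2$ for $|z|\le1$ and $\varphi(z)=2|z|-1$ otherwise. Then
\[
2|z|-1\le\varphi(z)\le\min\{z^2,2|z|\}.
\]
Put $h(P)=\varphi(q\,w_g(P))\ge0$. We estimate
\[
\Sigma=\sum_\ell(g(\ell)-\mu_g)^2\sum_{P\in\ell}h(P)
\]
in two ways. Note that $|\mu_g|\le1/q$. If $g(\ell)\ne0$, then Lemma~\ref{lemma-basic}~(a) gives
\[
\sum_{P\in\ell}h(P)\ge2q\,|g(\ell)-\mu_g|-(q+1)\ge q-3,
\]
and $(g(\ell)-\mu_g)^2\ge(1-2/q)g(\ell)^2$. Hence $\Sigma\ge(q-5)m$.

On the other hand, put $y(\pi)=w_g(\pi)^2$. By Lemma~\ref{lemma-basic}~(c),
\[
\Sigma=q^2\sum_Ph(P)w_g(P)^2+q\sum_\pi\sum_{P\in\pi}h(P)y(\pi).
\]
The first term is at most $2q^3\sum_P|w_g(P)|^3\le2q^3(\delta S_g+T)$. For the second, we use the
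standard eigenvalue bound (see \cite{Haemers}). The point-plane incidence matrix $A$ has order
$q\theta+1$ and satisfies $AA^{\top}=q^2I+(q+1)J$. So it has singular value $\theta$ on the constant
vectors, and all its other singular values equal $q$. Therefore
\[
\sum_\pi\sum_{P\in\pi}h(P)y(\pi)\le\frac1q\sum_Ph(P)\sum_\pi y(\pi)+q\,\|h\|\,\|y\|.
\]
Here $\sum h\le q^2S_g$, $\sum y=S_g$, $\|h\|\le2q\sqrt{S_g}$ and
$\|y\|\le\delta\sqrt{S_g}+\sqrt T$. Since $S_g\le m/q^2$, we obtain
\[
(q-5)m\le4\delta qm+2q^3T+\frac{m^2}{q^2}+2q^2\sqrt{mT}.
\]
It remains to divide by $qm$. \wbull
\medskip

For the rest of this section, fix $0<\varepsilon<1$ and put $\tau=\varepsilon^2/1000$. We assume
that $q$ is large in terms of $\varepsilon$, and the constants in the $O$-notation depend only on
$\varepsilon$.

\begin{lemma}\label{lemma-decomp}
Suppose that a derivation has size $n\le(1-\varepsilon)q^3$. Then there are integers $c_X$ and a set
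$\mathcal{E}$ of $O(1)$ elements such that
\[
\Delta=\sum_Xc_X\Lambda(X),\qquad\sum_X|c_X|\le\Bigl(1-\frac\varepsilon2\Bigr)q,
\]
and $|\bar\Delta(X)-c_X|\le2\tau$ for all $X\notin\mathcal{E}$.
\end{lemma}
\proof We have $S\le q$ and $|\nu|\le1/q$. Let $\mathcal{E}$ be the set of elements $X$ with
$M(X)\ge\tau q$. If it contained $\lceil2/\tau\rceil$ elements of one type, then
Lemma~\ref{lemma-overlap} would give $q\ge2q-O(1)$. So $|\mathcal{E}|=O(1)$.

For $X\notin\mathcal{E}$, let $c_X\in\{0,\pm1\}$ be the integer nearest to $\bar\Delta(X)$. By
Lemma~\ref{lemma-basic}~(d), $|\bar\Delta(X)-c_X|\le2\tau$. For the moment put $c_X=0$ for
$X\in\mathcal{E}$. Let $E=\sum_Xc_X\Lambda(X)$, and let $t$ be the number of non-zero terms. If
$c_X\ne0$, then $d(X)^2\ge\frac14$. It follows that $t\le8S\le8q$, and that any element $Y$ is
incident with at most $4M(Y)$ elements $X$ of the other type with $c_X\ne0$. Consequently,
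\[
\|E\|^2\le t\bigl(\theta+t+4\tau q(q+1)\bigr)\le(1+5\tau)t\theta,\qquad
\langle\Delta,E\rangle=\theta\sum_Xc_X\bar\Delta(X)\ge(1-2\tau)t\theta.
\]
The function $g=\Delta-E$ is integer-valued, has degree one, and satisfies
\[
0\le\|g\|^2\le n-(1-9\tau)t\theta.
\]
In particular, $\|g\|^2\le(1-\varepsilon)q^3$ and $t\le(1-\frac23\varepsilon)q$.

For every element $Y$ we have
\[
|\bar g(Y)|\le|\bar\Delta(Y)-c_Y|+\frac t\theta+\frac{4M(Y)}{q}.
\]
This is at most $6\tau+O(1/q)$ if $Y\notin\mathcal{E}$, and at most $5+O(1/q)$ if
$Y\in\mathcal{E}$. As $|\mu_g|\le1/q$, the weights of $g$ are at most $7\tau$ in absolute value
outside $\mathcal{E}$, and are $O(1)$ on $\mathcal{E}$. If $g\ne0$, apply Lemma~\ref{lemma-gap} with
$\delta=7\tau$ and $T=O(1)$. Since $28\tau<\varepsilon/2$, it gives $\|g\|^2=O(q^2)$.

Now $M_g(X)\le S_g=O(1)$ for all $X$. By Lemma~\ref{lemma-basic}~(d), each $\bar g(X)$ is within
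$O(1/q)$ of an integer $c'_X$. Moreover, $c'_X=0$ outside $\mathcal{E}$, and $c'_X=O(1)$ on
$\mathcal{E}$. The function $g'=g-\sum_{X\in\mathcal{E}}c'_X\Lambda(X)$ thus has $\|g'\|^2=O(q^2)$,
and all its weights are $O(1/q)$. If $g'\ne0$, then Lemma~\ref{lemma-gap} with $\delta=O(1/q)$ and
$T=0$ gives $\|g'\|^2\ge q^3-O(q^2)$, a contradiction. So $g'=0$, and we finish by redefining
$c_X=c'_X$ for $X\in\mathcal{E}$. \wbull

\begin{theo}\label{theo-small}
For every $\varepsilon>0$ there is $q_0$ such that, for $q\ge q_0$, every derivation in $\PG(3,q)$ of
size at most $(1-\varepsilon)q^3$ is elementary.
\end{theo}
\proof Take $c_X$ and $\mathcal{E}$ from Lemma~\ref{lemma-decomp}, and call $X$ {\it active} if
$c_X\ne0$. For every element $X$,
\begin{equation}\label{eq-active}
|\bar\Delta(X)-c_X|\le\frac{q+1}{\theta}\sum_{Y\ne X}|c_Y|\le1-\frac\varepsilon2.
\end{equation}
Since $|\bar\Delta(X)|\le1$, an active element has $c_X=\pm1$ and $|d(X)|\ge\varepsilon/3$. Call $X$
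{\it extreme} if $|\bar\Delta(X)|\ge1-2\tau$. Active elements outside $\mathcal{E}$ are extreme.

We first claim that {\em no line is incident with three extreme elements}. If $X$ is extreme, then
one of $\bar f(X),\bar f'(X)$ is at most $2\tau$ and the other is at least $1-2\tau$. Put
$\lambda=\max\{\mu,1-\mu\}$, and recall that $\mu'=\mu+O(1/q)$. Then
\[
w(X)^2+w'(X)^2\ge\lambda^2+(1-\lambda)^2-8\tau-O(1/q)\ge\tfrac45\lambda-8\tau-O(1/q).
\]
By Lemma~\ref{lemma-pattern}, the sum of $w(X)^2+w'(X)^2$ over all $X\I\ell$ is at most
$2\lambda+O(1/q)$. Three extreme elements on $\ell$ would force $\frac25\lambda\le24\tau+O(1/q)$,
which is false since $\lambda\ge\frac12$.

Next, if $\Delta(\ell)\ne0$, then $|f(\ell)-\mu|+|f'(\ell)-\mu'|\le1+|\nu|$, and
Lemma~\ref{lemma-pattern} yields
\begin{equation}\label{eq-changed}
\sum_{X\I\ell}d(X)^2\le2\sum_{X\I\ell}\bigl(w(X)^2+w'(X)^2\bigr)\le2+O(1/q).
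\end{equation}

We now claim that {\em there are only $O(1)$ active elements}. Consider the points
$P\notin\mathcal{E}$ with $c_P=1$, and let $r$ be their number. No three of them are collinear, so
they determine $\binom r2$ joining lines. Each point of $\mathcal{E}$ is on at most $r/2$ of these
lines, and only $O(1)$ lines lie in two planes of $\mathcal{E}$. Hence, if $r$ exceeds a suitable
constant, some joining line $\ell$ contains no point of $\mathcal{E}$ and lies in at most one plane
of $\mathcal{E}$. By the first claim, $\ell$ is incident with no third active element outside
$\mathcal{E}$. As $\sum_{X\I\ell}c_X=\Delta(\ell)\le1$, the line $\ell$ must lie in a plane
$\pi\in\mathcal{E}$ with $c_\pi=-1$, and then $\Delta(\ell)=1$. But now
\[
\sum_{X\I\ell}d(X)^2\ge2\Bigl(1-2\tau-\frac1q\Bigr)^2+\frac{\varepsilon^2}{9}
\ge2+\frac{\varepsilon^2}{10}-O(1/q),
\]
contrary to (\ref{eq-changed}). So $r=O(1)$. The same argument applies to the coefficient $-1$, and
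to planes, which proves the claim.

The first inequality in (\ref{eq-active}) now shows that $\bar\Delta(X)=c_X+O(1/q)$, so all active
elements are extreme. Suppose that two active elements of the same type have the same coefficient.
They are incident with a common line $\ell$, and no third active element is. Then
$\Delta(\ell)=\pm2$, which is impossible. Thus each of the coefficients $1$ and $-1$ occurs for at
most one point and at most one plane. \wbull

\section{Derivations and the parameter}\label{sec-parameter}
The parameter enters through the following identity. It shows that, when $\beta$ is not small, the
weights can change only if they change substantially at elements whose weight is large.

\begin{lemma}\label{lemma-cubic}
Every derivation satisfies
\[
(\beta-\nu)(n-2N\nu^2)=q^2\sum_Xs(X)\,d(X)^2,
\]
where the sum is over all points and planes.
\end{lemma}
\proof Subtract (\ref{eq-star}) for $f$ from (\ref{eq-star}) for $f'$, multiply by $d(P)$, and sum
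over all points $P$. The constant terms disappear, as $\sum_Pd(P)=0$. Since
$\sum_{P\in\pi}d(P)=q\,d(\pi)$, we get
\[
(q^2+q)\sum_P\bigl(\beta'w'(P)-\beta w(P)\bigr)d(P)=q^2\sum_Xs(X)d(X)^2.
\]
Put $b=1-\mu-\mu'$, so that $\beta=b+\nu$, $\beta'=b-\nu$ and $\beta'w'-\beta w=bd-\nu s$. By
Lemma~\ref{lemma-basic}~(b),
\[
(q^2+q)\sum_Pd(P)^2=n-N\nu^2,\qquad
(q^2+q)\sum_Ps(P)d(P)=N\bigl(\mu'(1-\mu')-\mu(1-\mu)\bigr)=N\nu b.
\]
So the left-hand side equals $b(n-2N\nu^2)$. \wbull

\begin{theo}\label{theo-main}
There is an absolute constant $c>0$ with the following property. If $\cL$ is a Cameron-Liebler line
class in $\PG(3,q)$ with parameter $x$, then every non-elementary derivation $(\cL,\cL')$ has size at
least
\[
c\,\Bigl(1-\frac{2x}{q^2+1}\Bigr)^4q^4.
\]
\end{theo}
\proof We have to show that $n\ge c\beta^4q^4$. Since $n\ge1$, finitely many values of $q$ can be
absorbed into $c$. By Theorem~\ref{theo-small}, we may therefore assume that $n\ge q^3/2$. Taking
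complements if necessary, let $\beta\ge0$, and put $\gamma=\beta^2/1280$. If $\gamma q<16$, then
$\beta^4q^4\le20480^2q^2\le20480^2n$. If $n>\gamma N/4$, then $n\ge\beta^4q^4/5120$. So we may assume
that
\[
\gamma q\ge16,\qquad|\nu|\le n/N\le\gamma/4.
\]
In particular, $\beta-\nu$ and $\beta'=\beta-2\nu$ are at least $\beta/2$, and $n-2N\nu^2\ge n/2$. By
Lemma~\ref{lemma-cubic}, and after applying a duality if necessary,
\begin{equation}\label{eq-lower}
\sum_Ps(P)d(P)^2\ge\frac{\beta n}{8q^2}.
\end{equation}

We first find many points whose weight changes by at least $\gamma$. From the definition of weights,
\[
(q^2+q)|d(P)|\le\theta|\nu|+\sum_{\ell\ni P}|\Delta(\ell)|.
\]
Also $\sum_Ps(P)^2\le2S_f+2S_{f'}\le N/(q^2+q)$, and the sum of $s^2$ over the points of any line is
at most $8$. Hence
\[
\sum_Ps(P)^2|d(P)|\le\frac{\kappa N|\nu|+8n}{q^2+q}\le\frac{10n}{q^2}.
\]
Together with (\ref{eq-lower}) and the Cauchy--Schwarz inequality, this gives
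\[
\sum_P|d(P)|^3\ge\frac{\bigl(\sum_Ps(P)d(P)^2\bigr)^2}{\sum_Ps(P)^2|d(P)|}
\ge\frac{\beta^2n}{640q^2}=\frac{2\gamma n}{q^2}.
\]
The points with $|d(P)|<\gamma$ contribute at most $\gamma S\le\gamma n/q^2$ to this sum. Every point
has $|d(P)|^3\le\kappa^3(1+|\nu|)^3\le2$. So at least $\gamma n/(2q^2)\ge\gamma q/4$ points have
$|d(P)|\ge\gamma$, and each of them satisfies
$|\bar\Delta(P)|\ge\gamma/\kappa-|\nu|\ge\gamma/2$.

Next, at most one point has $\bar\Delta(P)\ge1-\gamma$. Indeed, put
$\lambda=1-\mu'=(1+\beta')/2>\frac12$. Such a point has $\bar f'(P)\ge1-\gamma$, so
$w'(P)\ge\lambda-\gamma>0$. If there were two, then Lemma~\ref{lemma-pattern}, applied to $\cL'$ and
the line joining them, would give $2(\lambda-\gamma)^2\le\lambda+2/q$. Then
\[
\frac\beta4\le\lambda\beta'=2\lambda^2-\lambda\le4\gamma+\frac2q\le5\gamma,
\]
which is false. In the same way, using $\cL$, at most one point has $\bar\Delta(P)\le-(1-\gamma)$.

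Thus at least $\gamma q/4-2$ points have $\dist(\bar\Delta(P),\mathbb{Z})\ge\gamma/2$. By
Lemma~\ref{lemma-basic}~(d), each of them has $M(P)\ge\gamma q/4$. Since $\gamma q\ge16$, we can
choose $t=\lceil\gamma q/32\rceil$ of these points. Lemma~\ref{lemma-overlap} now yields
\[
\frac n{q^2}\ge S\ge t\Bigl(\frac{\gamma q}{4}-4(t-1)\Bigr)\ge\frac{t\gamma q}{8}
\ge\frac{\gamma^2q^2}{256}.
\]
Hence $n\ge\beta^4q^4/(256\cdot1280^2)$. \wbull

\begin{coro}\label{coro-isolated}
For every $\eta>0$ there is $c_\eta>0$ such that the following holds for all $q$. Let $\cL$ be a
Cameron-Liebler line class in $\PG(3,q)$ with $\bigl|\frac{x}{q^2+1}-\frac12\bigr|\ge\eta$. Then
every other Cameron-Liebler line class that differs from $\cL$ in fewer than $c_\eta q^4$ lines
arises from $\cL$ by an elementary derivation.
\end{coro}
\proof Take $c_\eta=16c\eta^4$ in Theorem~\ref{theo-main}. \wbull
\medskip

For large $q$, the corollary applies to the line classes with $x=\frac{(q+1)^2}{3}$ from
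\cite{FMRXZ}: a line class that agrees with one of them on all but a small fixed proportion of the
lines coincides with it up to stars and planes. It also applies to the empty line class. Since a
derivation $(\emptyset,\cL')$ has size $x'\theta$, where $x'$ is the parameter of $\cL'$, we see that
$x'>2$ implies $x'\ge cq^2/2$. Thus Theorem~\ref{theo-main} contains a quadratic version of the
bound in \cite{Metsch}.

\section{Derivations with parameter $\frac{q^2+1}{2}$}\label{sec-sharp}
It remains to see that our results cannot be improved at $x=\frac{q^2+1}{2}$. We use the derivation by
tangents to a pencil of elliptic quadrics, which is due to Cossidente and Pavese \cite{CP2}. In terms
of weights it has a short proof, which we include.

Let $q$ be odd, let $\chi$ be the quadratic character of $\mathbb{F}_q$ with $\chi(0)=0$, and let $B$
be an anisotropic binary quadratic form. For $a\in\mathbb{F}_q$, the form
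\[
Q_a=x_0x_3+B(x_1,x_2)-ax_0^2
\]
defines an elliptic quadric. All these quadrics have the tangent plane $\pi_0:x_0=0$ at the point
$P_0=(0,0,0,1)$. Define functions of degree one by
\[
G_a(\ell)=\frac1q\sum_{P\in\ell}\chi(Q_a(P)).
\]
Call $\sigma:\mathbb{F}_q\to\{\pm1\}$ {\it balanced} if $\sum_a\sigma(a)=\pm1$, and put
\[
F_\sigma=\sum_{a}\sigma(a)G_a+\St(P_0)-\Li(\pi_0).
\]

\begin{prop}\label{prop-sharp}
If $\sigma$ is balanced, then $(1+F_\sigma)/2$ is the characteristic function of a Cameron-Liebler
line class $\cL_\sigma$ with parameter $\frac{q^2+1}{2}$. If two balanced functions $\sigma,\sigma'$
differ in $k$ places, then $\cL_\sigma$ and $\cL_{\sigma'}$ differ in $kq^2(q+1)$ lines for even $k$,
and in $(kq^2+1)(q+1)$ lines for odd $k$.
\end{prop}
\proof The restriction of $Q_a$ to a line $\ell$ is non-zero. If it is non-degenerate, then
$G_a(\ell)=0$. If it is $\rho$ times the square of a linear form, then $G_a(\ell)=\chi(\rho)$.

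Suppose that $\ell$ is neither on $P_0$ nor in $\pi_0$, and let $(0,u_1,u_2,u_3)$ be its point in
$\pi_0$. The discriminant of $Q_a$ on $\ell$ is a non-constant affine function of $a$. So exactly one
$G_a(\ell)$ is non-zero, and it equals $\chi(B(u_1,u_2))$. Using the translations
$x_3\mapsto x_3+bx_0$, we see that each $a$ occurs for exactly $q^2$ such lines for each of the $q+1$
ratios $u_1:u_2$. If $\ell\in\St(P_0)\cap\Li(\pi_0)$ contains the point $(0,u_1,u_2,0)$, then
$G_a(\ell)=\chi(B(u_1,u_2))$ for all $a$. On the remaining lines all $G_a$ vanish, while
$\St(P_0)-\Li(\pi_0)=\pm1$.

Hence $F_\sigma$ takes only the values $\pm1$, and $(1+F_\sigma)/2$ is a set of degree one. As
$\chi(B(u_1,u_2))$ takes both signs equally often, each $G_a$ has mean $0$. So does $F_\sigma$, which
gives the parameter. Each place where $\sigma$ and $\sigma'$ differ accounts for $q^2(q+1)$ lines.
The $q+1$ lines of $\St(P_0)\cap\Li(\pi_0)$ change precisely when $\sum\sigma\ne\sum\sigma'$, that is,
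when $k$ is odd. \wbull
\medskip

For $k=1$ we obtain derivations of size $(q^2+1)(q+1)$, which are not elementary when $q\ge5$. So the
bound of Theorem~\ref{theo-small} is asymptotically best possible for odd $q$. Letting $k$ grow, we
obtain non-elementary derivations of every order of magnitude between $q^3$ and $q^4$. So the
hypothesis on $x$ in Corollary~\ref{coro-isolated} cannot be dropped.

We also note that every $\cL_\sigma$ contains $\St(P_0)\setminus\Li(\pi_0)$ and is disjoint from
$\Li(\pi_0)\setminus\St(P_0)$, so it can be switched. There are at least $2^{q+1}/(q+1)$ of these line
classes, whereas $|{\rm P\Gamma L}(4,q)|<q^{16}$. Hence exponentially many inequivalent line classes
admit switching, and not only the Bruen-Drudge examples and their switched mates, as was expected in
\cite{GMP}.

Our results describe the line classes near a given one; they do not classify Cameron-Liebler line
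classes, and they leave open whether non-trivial ones exist in $\PG(4,q)$. We have not optimised the
constant $c$, and we do not know whether the fourth power of $1-2x/(q^2+1)$ in
Theorem~\ref{theo-main} is necessary. Nor do we know whether, for even $q$, there are non-elementary
derivations of size $o(q^4)$.

\end{document}
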